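\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lp}{\mathscr{L}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\No}{N}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
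\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stark--Heegner points over imaginary quadratic fields]{On the algebraicity of Stark--Heegner points over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the traces of Trifkovi\'c's \emph{Stark--Heegner points} are global points when the elliptic curve comes from $\Q$, the prime splits in the imaginary quadratic base field, and the sign condition of Bertolini and Darmon holds.
We also obtain a Gross--Zagier formula for their heights.
The extra exceptional zeros caused by the splitting of the prime are controlled by means of tamely ramified characters.
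\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Trifkovi\'c \cite{Tri} extended Darmon's $p$-adic construction of \emph{Stark--Heegner points} \cite{Dar} to elliptic curves over imaginary quadratic fields.
Modular curves are there replaced by hyperbolic $3$-manifolds, and the conjecture that the resulting local points are global rests mainly on numerical experiments.
In this paper we prove a family of cases of that conjecture for curves defined over $\Q$.

\subsection{Trifkovi\'c's conjecture}
Let $F$ be an imaginary quadratic field, $A_{/F}$ a modular elliptic curve, and $\p$ a prime of multiplicative reduction.
We put $a_\p=+1$ if the reduction is split and $a_\p=-1$ otherwise.
A quadratic extension $K/F$ is called \emph{admissible} if
\begin{itemize}
\item $\p$ is inert in $K$,
\item all other primes of bad reduction split in $K$.
\end{itemize}
The $L$-function $L(A/K,s)$ then has sign $-1$.
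We write $\omega$ for the quadratic character of $K/F$ and $\dd$ for the relative discriminant, and we abbreviate $A(\cdot)\otimes\Q$ to $A(\cdot)_\Q$.
Summing the Stark--Heegner points of conductor one over the class group of $K$ gives a point
\[
P_K\in A(K_\p)_\Q,
\]
whose definition we recall in Subsection \ref{ss:points}.

\begin{conjecture}\label{conj}
The point $P_K$ belongs to $A(K)_\Q$, and it is non-zero if and only if $L'(A/K,1)\neq0$.
\end{conjecture}

\noindent The first assertion is the trace form of (\cite{Tri}, Conjecture 6). The second is the expected analogue of the Gross--Zagier theorem.

\subsection{The base change setup}
We denote by $d_k$ the discriminant of a number field $k$, and by $\omega_F$ the quadratic character of $F/\Q$.
The class number of $F$ is arbitrary.

\begin{assumption}\label{ass:bc}
We suppose that
\begin{itemize}
\item $A$ is defined over $\Q$, and its conductor $N$ is prime to $d_F$,
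\item $\p$ lies above an odd prime $p$, so that $N=pM$ with $p\nmid M$,
\item $M=N^+N^-$, where the primes dividing $N^+$ split in $F$ and $N^-$ is a product of $n^-$ distinct inert primes.
\end{itemize}
\end{assumption}

\begin{assumption}[Sign condition]\label{ass:sign}
The root number of $A_{/F}$ is $\varepsilon(A/F)=-a_\p$.
\end{assumption}

\noindent This is the counterpart of the sign condition in the theorem of Bertolini and Darmon for real quadratic fields \cite{BD09}. It does not involve $K$.
Let $a_p=\pm1$ be the $p$-th coefficient of the newform of $A_{/\Q}$.
Since $\varepsilon(A/F)=\omega_F(-N)$, the condition says that $a_p=(-1)^{n^-}$ if $p$ splits in $F$, and that $n^-$ is odd if $p$ is inert.

\begin{remark}
Both assumptions hold, with $p$ split, for $F=\Q(\sqrt{-2})$ and $(A,p)=(X_0(11),11)$ or $(X_0(15),3)$.
In the first example $a_p=+1$, and in the second $a_p=-1$.
\end{remark}

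\subsection{Main results}
Assumptions \ref{ass:bc} and \ref{ass:sign} are in force throughout, and $K/F$ is any admissible extension.

\begin{thmx}[Algebraicity]\label{thmA}
Suppose that $p$ splits in $F$. Then $P_K\in A(K)_\Q$.
\end{thmx}

\begin{thmx}[Gross--Zagier formula]\label{thmB}
Suppose that $p$ splits in $F$. There is a constant $C\neq0$, independent of $K$, such that the N\'eron--Tate height of $P_K$ is
\[
\hat h(P_K)=C\cdot\No(\dd)^{1/2}\cdot L'(A/K,1).
\]
In particular, Conjecture \ref{conj} holds.
\end{thmx}

\begin{remark}
The quartic field $K$ is neither Galois over $\Q$ nor CM.
If $a_p=+1$, the point $P_K$ lies in $A(F)_\Q$.
If $a_p=-1$, it lies in the $\omega$-eigenspace, so it is defined over no smaller field unless it vanishes.
\end{remark}

\noindent When $p$ is inert we obtain one eigencomponent for the Frobenius automorphism $\sigma_p$ over $\Q_p$.
Let $y_F\in A(F)_\Q$ be the Heegner point coming from the Shimura curve of discriminant $pN^-$ and level $N^+$.

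\begin{thmx}\label{thmC}
Suppose that $p$ is inert in $F$. There is a rational number $r$, which is non-zero if and only if $L(A/F,\omega,1)\neq0$, such that
\[
(1+a_p\sigma_p)P_K=r\cdot(1+a_p\sigma_p)y_F.
\]
\end{thmx}

\begin{remark}
The closest earlier work is that of Venkat \cite{Ven} on the Stark--Heegner cycles of \cite{VW}.
He treats base change forms of any even weight, for $F$ of class number one, $N$ square-free, and $p$ a prime of split multiplicative reduction that is \emph{inert} in $F$.
He shows that the Abel--Jacobi image, summed over the embeddings of $F_\p$, comes from a Selmer class.
His comparison with Heegner cycles assumes that a certain constant is a square, and his application to elliptic curves assumes the finiteness of a Tate--Shafarevich group.
Theorem \ref{thmC} is an unconditional version of the weight two case.
Split primes are not treated in \cite{Ven}.
\end{remark}

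\begin{remark}
We prove nothing about the individual points over ring class fields, or about the opposite sign.
For the opposite sign, the trace of the logarithm of $P_K$, which is what our method computes, vanishes for trivial reasons (see the proof of Lemma \ref{lem:sign}).
\end{remark}

\subsubsection{Exceptional zeros at the conjugate prime}
As in \cite{BD09} and \cite{Ven}, the logarithm of $P_K$ is the derivative of a toric period along a Hida family, and we compare it with Heegner points by factoring $p$-adic $L$-functions.
For $p=\p\bar\p$ and $a_p=+1$ this comparison reads $0=0$, because $\bar\p$ contributes further exceptional zeros.
To remove them from the toric period one has to twist by anticyclotomic characters of $K/F$, and then the $L$-function no longer factors.

We therefore work with a $p$-adic $L$-function for $\mathrm{GL}_2$ over the quartic field $K$, and give it one variable for each prime above $\bar\p$.
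The required characters are limits of characters ramified at auxiliary primes, patched in the manner of Taylor and Wiles \cite{TW}. (For tame variation of modular symbols, see \cite{MT} and \cite{KN}.)
Proposition \ref{prop:exceptional} shows that the relevant leading term is a single monomial.
Its coefficient can be read off both in the anticyclotomic direction, where it computes $P_K$, and in the directions coming from $F$, where Artin formalism applies.
Finally, the constants that appear are rational squares thanks to a symmetry of toric periods for quartic characters (Lemma \ref{lem:quartic}).

\section{Preliminaries}
This section introduces the families of cohomology classes and of characters that we need.
We fix an isomorphism $\C\cong\Qpb$ and an embedding $\overline{\Q}\subset\C$ inducing $\p$.
We write $\ee$ for the standard additive character of the adeles of a number field and for its local components.

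\subsection{The Hida family}
Let $q\in p\Z_p$ be the Tate period of $A$, and $\log_q$ the branch of the logarithm with $\log_q(q)=0$.
Tate's uniformization turns $\log_q$ into an isomorphism $\log_A\colon A(K_\p)_\Q\to K_\p$ satisfying
\begin{equation}\label{eq:frob}
\log_A(\sigma_pP)=a_p\cdot\sigma_p(\log_AP).
\end{equation}
Let $R$ be the normalization of the branch of the ordinary Hecke algebra passing through $A$ (see \cite{Hid86}). It is finite and free over the Iwasawa algebra.
We denote by $x_0$ the point attached to $A$, and by $\cX$ the infinite set formed by $x_0$ and the points of weight two with non-trivial nebentypus.
For $x\in\cX$, twisting by the inverse square root of the nebentypus gives a cuspidal representation $\pi_x$ of $\mathrm{PGL}_2(\A_\Q)$.
It has no complex multiplication, its conductor away from $p$ is $M$, and its Hecke eigenvalues $\mathbf a_\ell$ are interpolated by $R$.
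We write $\pi_{x,k}$ for its base change to $k$, and $\mathbf a_v\in R$ for the corresponding eigenvalues.

Let $\cR$ be the localization of $R\otimes_{\Z_p}\Qpb$ at $x_0$.
An element of $\cR$ is determined by its values at almost all $x\in\cX$.
The completion of $\cR$ is $\Qpb[[X]]$, where the weight is $2+2X$.
Let $\alpha\colon\Q_p^\times\to R^\times$ be the character that sends $p$ to the $U_p$-eigenvalue and a unit $u$ to $\langle u\rangle^X$.
Its value $\alpha_0$ at $x_0$ is unramified with $\alpha_0(p)=a_p$.
The formula of Greenberg and Stevens \cite{GS} for the derivative of the $U_p$-eigenvalue says that
\begin{equation}\label{eq:GS}
\alpha=\alpha_0\cdot\exp\big(X\log_q+\,\delta(X)\ord\big)\qquad\text{with }\delta(X)=O(X^2).
\end{equation}

\subsection{Principal series}
Let $k_v/\Q_p$ be unramified, with residue field of order $\No v$, and put $\alpha_v=\alpha\circ\No_{k_v/\Q_p}$.
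For a finite $R$-algebra $R'$, let $V_v$ be the module of continuous functions $f\colon k_v^2\setminus\{0\}\to R'$ with $f(tz_1,tz_2)=\alpha_v(t)^2f(z_1,z_2)$.
The group $\mathrm{PGL}_2(k_v)$ acts by right translation multiplied by $\alpha_v(\det)^{-1}$.
Writing $f(z)=f(1,z)$ and $d(y)=\mathrm{diag}(y,1)$, we have
\begin{equation}\label{eq:torus}
(d(y)f)(z)=\alpha_v(y)f(z/y).
\end{equation}
At $x\in\cX$, the locally constant vectors map onto the Kirillov model of the local component of $\pi_{x,k}$ by
\[
f\longmapsto W_f(y)=\alpha_v(y)|y|\hat f(y),\qquad \hat f(y)=\int_{k_v}f(z)\ee(-yz)\,dz.
\]
Here and below, such integrals are principal values, and both $\cO_v$ and $\cO_v^\times$ have volume one for their respective Haar measures.
The map is injective for $x\neq x_0$. At $x_0$ its kernel consists of the constants, and we write $\mathrm{St}_v$ for the quotient of $V_v$ by the constants.

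For a smooth character $\beta$ of $k_v^\times$ put $G(\beta)=\int_{k_v}\beta(y)\ee(-y)\,dy$. This is a $\gamma$-factor of Tate.
If $\eta$ is the character of the unramified quadratic extension $k_v'/k_v$, then
\begin{equation}\label{eq:HD}
G(\beta\circ\No_{k_v'/k_v})=G(\beta)G(\beta\eta).
\end{equation}
For unramified $\beta$ one has $G(\beta)=(1-\beta(p)^{-1})/(1-\beta(p)\No v^{-1})$.

\begin{lemma}\label{lem:inert}
Let $k_v'=k_v(\sqrt D)$ for a non-square unit $D$, and let $s=\alpha_v(z_2^2-Dz_1^2)\in V_v$. At every $x\in\cX$ we have
\[
\int_{k_v^\times}W_s(y)W_s(-y)\,d^\times y=\frac{\No v+1}{\No v-1}\cdot\alpha_v(4D)\cdot G(\alpha_v\circ\No_{k_v'/k_v}).
\]
\end{lemma}
\begin{proof}
Both sides vanish at $x_0$, so let $x\ne x_0$.
Put $\beta=\alpha_v^{-1}|\cdot|^{-1}$, $s^*(z)=\beta(z^2-D)$ and $G=G(\alpha_v\circ\No)$.
The functions $s$ and $s^*$ are square integrable because $|\alpha_v|=|\cdot|^{-1/2}$.
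Tate's functional equation gives
\[
\alpha_v(\No\zeta)=G\int_{k'_v}\beta(\No w)\,\ee(-\Tr w\zeta)\,dw.
\]
Take $\zeta=z+\sqrt D$ and $w=w_1+w_2\sqrt D$, and apply Fourier inversion in $w_1$. We find
\[
\hat s(y)=G\int\beta(y^2/4-Dw_2^2)\,\ee(-2Dw_2)\,dw_2=G\cdot\alpha_v(-4D)\,\alpha_v(y)^{-2}|y|^{-1}\,\widehat{s^*}(y),
\]
after substituting $w_2=yz/2D$.
The claim follows from Plancherel's formula, since $\int ss^*\,dz=\int|z^2-D|^{-1}dz=1+\No v^{-1}$.
\end{proof}

\subsection{Families of cohomology classes}
We consider the following pairs $(k,B)$.
Either $k\in\{\Q,F,K\}$ and $B=M_2(k)$, or $n^-$ is odd, $k=\Q$, and $B$ is the definite quaternion algebra of discriminant $N^-$.
Put $\mathbf G=B^\times/k^\times$, and let $U\subset\mathbf G(\A_k^{p\infty})$ be the unit group of an Eichler order of reduced discriminant $M$.

Let $\Delta=\Z$ if $B$ is definite, and $\Delta=\mathrm{Div}^0\,\mathbb P^1(k)$ otherwise.
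For $B=M_2(\Q)$ we also allow the twist of $\Delta$ by the sign of the determinant, and we always use the version that matches the parity of the character at hand.
Let $e=1$ if $k=K$, and $e=0$ otherwise.
Following \cite{Spi} and \cite{GR}, we set
\[
\cS=\Z[\mathbf G(\A_k^{p\infty})/U]\otimes\widehat{\textstyle\bigotimes}_{v\mid p}V_v,\qquad
H^i(R')=H^i\big(\mathbf G(k),\Hom_{R'}(\Delta\otimes\cS,R')\big).
\]

\begin{proposition}\label{prop:family}
For $x\in\cX$, the Hecke eigenspace of $\pi_{x,k}$ in $H^e(R/\ker x)\otimes_x\C$ is a line.
There is a class $\Phi\in H^e(R)$ with Hecke eigenvalues $\mathbf a_v$ whose specialization at $x_0$ is non-zero.
\end{proposition}
\begin{proof}
Suppose first that $\alpha$ is locally constant in $R'$.
We may then replace $V_v$ by its dense submodule $V_v^\infty$ of locally constant vectors.
For $n$ large there is an exact sequence
\[
0\to\bigoplus_{Y}C_n(Y)\to\bigoplus_{Y}C_n(Y)\to V_v^\infty\to0.
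\]
Here $Y$ runs over the balls of $\mathbb P^1(k_v)$, the $C_n(Y)$ are the translates of the module of functions on $\cO_v/p^n$, and the first map is the identity minus subdivision.
The direct sum is compactly induced from a finite free module over an Iwahori subgroup.
Hence $H^*(R')$ is the abutment of a spectral sequence whose terms are cohomology groups of arithmetic orbifolds with coefficients of finite rank. For split $B$, degree $i$ corresponds to $H^{i+1}_c$.
So $H^i(R')$ is finitely generated and its formation commutes with extension of scalars to $\C$.
By the Eichler--Shimura--Harder isomorphism and strong multiplicity one, the generalized eigenspace of $\pi_{x,k}$ vanishes in degrees $i<e$.
In degree $e$ it is the space of equivariant maps from $\bigotimes V_v^\infty$ to the component of $\pi_{x,k}$ at $p$, which is a line.

The terms of the cochain complex computing $H^*(R)$ are products of copies of $R$, and tensoring it with $R'$ gives the complex for $R'$.
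The long exact sequences attached to a regular sequence in $R$, together with Nakayama's lemma for compact modules, show that each $H^i(R)$ is finitely generated.
Thus $H^e$ commutes with specialization at almost all $x$.
If the eigenmodule of the $\mathbf a_v$ in $H^e(R)$ were torsion, the eigenspace of $\pi_{x,k}$ would vanish for almost all $x$. So it has positive rank.

Now complete at $x_0$ and pass to the direct summand on which the Hecke operators have the eigenvalues of $\pi_{x_0,k}$ modulo $X$.
This summand is torsion-free, by the vanishing in degree $e-1$.
The eigenmodule is therefore saturated, and contains an element not divisible by $X$.
Its specialization is non-zero by the long exact sequence for multiplication by $X$.
\end{proof}

\noindent We are free to multiply $\Phi$ by an element of $\cR^\times$.
The class $\varphi=\Phi(x_0)$ factors through $\bigotimes\mathrm{St}_v$.
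For $k=F$, and for definite $B$, we normalize $\varphi$ once and for all to be $\Q$-rational.

\subsection{Virtual characters}
Let $\widetilde K$ be the Galois closure of $K/\Q$.

\begin{lemma}\label{lem:TW}
There are finite sets $Q_m$, for $m\geq1$, of primes not dividing $N$ and totally split in $\widetilde K$, with the following properties.
\begin{enumerate}[(a)]
\item The products $\prod_{\ell\in Q_m}(a_\ell(A)-2)$ converge in $\Z_p$ to a limit $E\neq0$.
\item For $k\in\{\Q,F,K\}$, every continuous homomorphism $(k\otimes\Q_p)^\times\to\Z/p^m$ extends to a continuous homomorphism $\A_k^\times/k^\times\to\Z/p^m$ that is unramified outside $p$ and $Q_m$, and trivial on $k_v^\times$ for $v\mid Md_K\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a finite set of rational primes, containing the divisors of $Nd_K$, such that the $S$-class groups of $F$ and $K$ are trivial.
Since $p$ is odd and unramified in $K$, we have $\mu_p\not\subset K$.
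Let $u$ run over representatives of the non-trivial classes in $\cO_{K,S}^\times/p$.
As $K(u^{1/p})/K$ is not normal, $u$ is not a $p$-th power in the abelian extension $\widetilde K(\mu_{p^\infty})$ of $K$.
By Serre's open image theorem, the absolute Galois group of $\widetilde K(\mu_{p^\infty},u^{1/p})$ has open image in $\mathrm{SL}(T_pA)$.
So some $g_u$ fixing $\widetilde K(\mu_{p^\infty})$ moves $u^{1/p}$ and has trace different from $2$ on $T_pA$.

Let $Q_m$ consist of distinct primes $\ell_u\notin S$ whose Frobenius elements are conjugate to $g_u$ on the normal closure of $\widetilde K(A[p^m],u^{1/p})$. Then (a) holds.
Moreover
\[
\cO_{k,S}^\times/p^m\longrightarrow\bigoplus_{v\mid Q_m}(\cO_k/v)^\times/p^m
\]
is a map of free $\Z/p^m$-modules that is injective modulo $p$, hence split injective.
We can therefore choose tame characters at $Q_m$ that cancel the given homomorphism on $\cO_{k,S}^\times$. This proves (b).
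\end{proof}

\begin{definition}
A \emph{virtual character} of $k$ is a sequence $\psi=(\psi^{(m)})$ of homomorphisms as in (b) whose restrictions to $(k\otimes\Q_p)^\times$ are the reductions of a single $\Z_p$-valued homomorphism. We denote the components of the latter by $\psi_v$.
\end{definition}

\noindent By the lemma, the $\psi_v$ for $v\mid p$ can be prescribed arbitrarily.
Sums, Galois conjugates, restrictions to subfields and pullbacks by the norm of virtual characters are again virtual characters.

\section{Stark--Heegner points and \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}
We pair the classes $\Phi$ with tori, as is done for a single form in \cite{Spi} and \cite{BG}.
Split tori give $p$-adic $L$-functions. Non-split tori give their square roots, whose derivatives are logarithms of points.

\subsection{Toric periods}
Let $k'\subset B$ be a quadratic \'etale $k$-algebra and $T=k'^\times/k^\times$. We need three cases:
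\begin{itemize}
\item the \emph{split} case, where $B=M_2(k)$ and $T$ is the diagonal torus;
\item the \emph{geodesic} case, where $B=M_2(F)$ and $k'=K$;
\item the \emph{definite} case, where $k'$ is an imaginary quadratic field unramified at $N$ in which the primes dividing $N^+$ split and those dividing $N^-$ are inert.
\end{itemize}
Let $U_T$ be the image of $\widehat\cO_{k'}^\times$ in $T(\A_k^\infty)$.
The group $T(k)\cap U_T$ has rank at most one, and its torsion subgroup has order $w_T$ prime to $p$. If the rank is one, let $\gamma$ be a generator modulo torsion.
We define a cycle $z_T$ of degree $e$ with values in $\Delta$.
In the definite case $z_T=1$, and in the geodesic case $z_T=(\gamma\infty)-(\infty)$.
In the split case $z_T=(\infty)-(0)$, tensored with the $1$-cycle $\gamma$ if $k=K$.

Let $\chi\colon T(\A_k)/T(k)\to R'^\times$ be a character of finite order, unramified at $M$. In the non-split cases we assume it is also unramified at $p$.
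For $s\in\cS$ on which $U_T$ acts by $\chi^{-1}$, put
\[
I_\Phi(s,\chi)=\frac1{w_T}\sum_{t\in T(k)\backslash T(\A_k^\infty)/U_T}\chi(t)\,\langle\Phi,z_T\otimes ts\rangle\in R'.
\]
Then $I_\Phi(ts,\chi)=\chi(t)^{-1}I_\Phi(s,\chi)$ for $t\in T(\A_k^\infty)$.

Let $Q$ be empty or, if $B$ is split, one of the sets $Q_m$. We define a test vector $s(\chi)=\bigotimes s_v$.
In doing so we conjugate $T(k_v)$ into the indicated position and translate back.
\begin{itemize}
\item For $v\nmid N$, identify $B_v$ with $\End(k'_v)$. Let $n$ be the conductor exponent of $\chi_v$, raised to $1$ if it is zero and $v\mid Q$. Then $s_v=\sum_u\chi(u)[u\Lambda_n]$, summed over the $U_T$-orbit of the homothety class of $\Lambda_n=\cO_v+\varpi_v^n\cO_{k'_v}$.
\item For $v\mid M$, take $s_v=[U_v]$, with $T$ diagonal if $B_v$ is split.
\item For $v\mid p$ split in $k'$, with $T$ diagonal, take $s_v=\alpha_v\chi_v\cdot\one_{\cO_v^\times}$.
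\item For $v\mid p$ inert in $k'$, take the $T(k_v)$-invariant vector of Lemma \ref{lem:inert}.
\end{itemize}
We denote $I_\Phi(s(\chi),\chi)$ by $\Lp_k(\chi)$, $\theta_K(\chi)$ and $\theta_B(\chi)$ in the split, geodesic and definite case respectively.
Unless it is mentioned, $Q$ is empty.
If $v\mid Q$ and $\chi_v$ is unramified, then $s_v=(T_v-d(\varpi_v)-d(\varpi_v)^{-1})[\Lambda_0]$, where $T_v$ is the Hecke operator. So $v$ multiplies the period by
\begin{equation}\label{eq:euler}
\mathbf a_v-\chi(\varpi_v)-\chi(\varpi_v)^{-1}.
\end{equation}

\begin{lemma}\label{lem:improved}
Let $v\mid p$ be split in $k'$.
\begin{enumerate}[(a)]
\item If $\alpha_v\chi_v$ is unramified in $R'$, then $I_\Phi(s(\chi),\chi)=(1-\alpha_v\chi_v(p)^{-1})\,I_\Phi(s',\chi)$, where $s'$ is obtained by replacing $s_v$ with $\one_{\cO_v}$.
\item If $\alpha_v=\chi_v^{-1}$ or $\alpha_v=\chi_v$ in $R'$, then $I_\Phi(s(\chi),\chi)=0$.
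\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $s_v=(1-\alpha_v(p)^{-1}d(p))\one_{\cO_v}$ by \eqref{eq:torus}. This also gives (b) for $\alpha_v=\chi_v^{-1}$.
If $\alpha_v=\chi_v$, then $f=\alpha_v^2\one_{|z|\geq1}$ belongs to $V_v$, transforms under $\cO_v^\times$ by $\chi_v^{-1}$, and satisfies $s_v=(1-\chi_v(p)^{-1}d(p)^{-1})f$.
\end{proof}

Now let $\chi$ be one of $1,\omega_F,\omega$, and let $\psi_1,\dots,\psi_n$ be virtual characters of $k$.
For each $m$ they define a character with values in $R[(\Z/p^m)^n]^\times$. We multiply it by $\chi$ and form the period with $Q=Q_m$.
The denominator of $\Phi$ is fixed and $R$ is compact, so these periods have a limit in $R[[\Z_p^n]]\otimes_R\cR$ along a non-principal ultrafilter, which we fix.
Sending $(y_i)\in\Z_p^n$ to $\exp(\sum y_it_i)$, we obtain a power series
\[
\Lp_k(\chi;t_1\psi_1+\dots+t_n\psi_n)\in\Qpb[[X,t_1,\dots,t_n]].
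\]
The notation is compatible with linear changes of variables, so we may allow $\Q_p$-multiples of virtual characters.
We define $\theta_K(1;t\psi)$ in the same way when $\psi$ is a virtual character of $K$ that is trivial on $\A_F^\times$.
By \eqref{eq:euler} we have $\Lp_k(\chi;0)=\mathbf E^{[k:\Q]}\Lp_k(\chi)$, where $\mathbf E\in R$ and $\mathbf E(x_0)=E\neq0$.

\subsection{Interpolation formulas}
Let $\chi$ be a finite order Hecke character of a field $k$, with conductor $\mathfrak c$ away from $p$. We put
\[
g(\chi)=\No(\mathfrak c)^{1/2}\prod_{v\nmid p\infty}\varepsilon(\tfrac12,\chi_v^{-1},\ee),\qquad
L_k^*(x,\chi)=L^{(p)}(\pi_{x,k}\otimes\chi,\tfrac12)\prod_{v\mid p}G(\alpha_v\chi_v).
\]
The factors at $p$ and $\infty$ are omitted from the $L$-function.
If $Q$ is non-empty, we include in $L_k^*$ the factors \eqref{eq:euler} for the $v\mid Q$ at which $\chi$ is unramified.
Quadratic characters have root number one, so $g(\omega)=\No(\dd)^{1/2}$.

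\begin{proposition}\label{prop:interpolation}
There are constants $c_{k,x}$ and $c_{B,x}$, depending only on the specialization $\Phi(x)$ and non-zero at $x_0$, such that for all $x\in\cX$ and all $\C$-valued $\chi$
\begin{align}
\Lp_k(\chi)(x)&=c_{k,x}\cdot g(\chi)\cdot L_k^*(x,\chi),\label{eq:hecke}\\
\big(\theta_K(\chi)\theta_K(\chi^{-1})\big)(x)&=c_{F,x}^2\cdot\alpha(u)\No(\dd)^{1/2}\No(\mathfrak c)\cdot L^*_K(x,\chi),\label{eq:wald}\\
\big(\theta_B(\chi)\theta_B(\chi^{-1})\big)(x)&=c_{B,x}\cdot\alpha(u)|d_{k'}|^{1/2}\No(\mathfrak c)\cdot L^*_{k'}(x,\chi).\label{eq:gross}
\end{align}
In the last two formulas $\mathfrak c\subset\cO_k$ is the conductor of the ring class character $\chi$, and $u\in\Z_p^\times$ depends only on the torus.
\end{proposition}
\begin{proof}
The class $\Phi(x)$ is a multiple of the class of a harmonic cusp form (see \cite{Hid94}).
Up to this multiple, $I_\Phi(s,\chi)(x)$ is the integral $P(\phi_s,\chi)$ of $\phi_s\chi$ over $T(k)\backslash T(\A_k)$, for the measure giving $U_T$ volume one.
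Here $\phi_s$ is the automorphic form whose finite part is the image of $s$ and whose Archimedean part is a fixed vector.
For $k=F$ this vector is the same in the split and the geodesic case, once $T(\C)$ is conjugated to the diagonal torus.

In the split case $P(\phi_s,\chi)$ is the product of the zeta integrals $Z_v(s_v,\chi)=\int W_{s_v}\chi_v\,d^\times y$.
At infinity they are non-zero constants.
At $v\nmid p$ they give the $L$-factor, the local term of $g(\chi)$, and possibly \eqref{eq:euler}.
At $v\mid p$, with $\beta=\alpha_v\chi_v$, we get
\[
Z_v=\int_{k_v^\times}\int_{\cO_v^\times}\beta(yz)|y|\ee(-yz)\,dz\,d^\times y=G(\beta).
\]
This proves \eqref{eq:hecke}.

In the geodesic case we combine Waldspurger's formula \cite{Wal} with the Rankin--Selberg formula for the Petersson product (see \cite{CST}, Section 2). For the standard local measures the result is the regularized product
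\[
P(\phi_1,\chi)P(\phi_2,\chi^{-1})=\prod_v\frac{L(1,\omega_v)}{\zeta_v(1)}\int_{T(F_v)}\langle tW_{1,v},W_{2,v}\rangle\chi(t)\,dt,
\]
where $\langle W_1,W_2\rangle=\int W_1(y)W_2(-y)\,d^\times y$.
We rescale the measure so that $U_T$ has volume one.
A split place then contributes $\chi_v(-1)Z_v(s_v(\chi),\chi)Z_v(s_v(\chi^{-1}),\chi^{-1})$, which was computed above. This covers the complex place and all $v\mid N$ other than $\p$, and it accounts for the constant $c_{F,x}^2$.
A non-split place $v\nmid N$ contributes its $L$-factor times $|\dd|_v^{-1/2}|\mathfrak c|_v^{-1}$, by the local computations of (\cite{CST}, Section 3).
The place $\p$ contributes $\alpha_\p(4D)G(\alpha_\p\circ\No)$ by Lemma \ref{lem:inert}.
This proves \eqref{eq:wald}.

In the definite case the same product formula holds up to a factor coming from the Petersson product and from the places dividing $N^-\infty$.
At those places the representation is one-dimensional, $\chi_v$ is trivial, and $k'_v$ does not depend on $k'$.
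So the factor depends only on $\Phi(x)$, and \eqref{eq:gross} follows.
\end{proof}

\noindent At $x_0$, the zeta integral of $\one_{\cO_v}$ is the local $L$-factor.
Hence, for a virtual character $\psi$ that is unramified above $p$, Lemma \ref{lem:improved}(a) gives
\begin{multline}\label{eq:weight2}
\Lp_k(\chi;t\psi)|_{X=0}=\prod_{v\mid p}\big(1-\alpha_{0,v}\chi_v(p)e^{-t\psi_v(p)}\big)\\
\times\big(E^{[k:\Q]}c_{k,x_0}\,g(\chi)L(A/k,\chi,1)+O(t)\big).
\end{multline}

\subsection{Stark--Heegner points}\label{ss:points}
Consider the geodesic case, or the definite case with $\p=(p)$ inert in $k'$.
Since $e=0$, the class $\varphi$ is a $\mathbf G(k)$-invariant functional.
Let $\mathcal E$ be the space of continuous functions $f\colon k_\p^2\setminus\{0\}\to k'_\p$ such that $f(tz_1,tz_2)=f(z_1,z_2)+c_f\log_q(t)$ for some constant $c_f$, taken modulo constant functions.
With the action by right translation twisted by $\alpha_{0,\p}(\det)$, it is an extension of that character by $\mathrm{St}_\p$.

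The functional $\varphi$ has at most one Hecke-equivariant invariant extension $\tilde\varphi$ from $\mathrm{St}_\p$ to $\mathcal E$.
Indeed, the difference of two extensions would be an eigenclass on which $\mathbf G(k_\p)$ acts by a character, and there is none.
The existence of $\tilde\varphi$ expresses the equality of the automorphic and arithmetic $\mathcal L$-invariants, which is known for base change curves (\cite{BW}, \cite{VW}). The proof of Proposition \ref{prop:derivative} recovers all of it that we use.

Let $\tau\in k'_\p$ be a fixed point of $T$. Then $f_\tau=\log_q(z_2-\tau z_1)\in\mathcal E$ is $T(k_\p)$-invariant.
Let $s_\tau(\chi)$ be obtained from $s(\chi)$ by replacing $s_\p$ with $f_\tau$ and, if $k=F$ and $p$ splits, $s_{\bar\p}$ with the new vector $\one_{\cO_{\bar\p}}$.

\begin{definition}
The \emph{Stark--Heegner point} $P_K\in A(K_\p)_\Q$ is defined by $\log_A(P_K)=I_{\tilde\varphi}(s_\tau(1),1)$. We put
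\[
Z_K=\Tr_{K_\p/\Q_p}\log_A(P_K).
\]
\end{definition}

\noindent This is the adelic form of the construction (cf.\ \cite{GMM}). The choices involved affect only the sign of $P_K$.
The terms of the sum are the logarithms of the semi-indefinite integrals $\int^\tau\!\!\int_\infty^{\gamma\infty}$ of \cite{Dar} and \cite{Tri}.

In the definite case the same recipe produces Heegner points, by the \v{C}erednik--Drinfeld theorem (\cite{BD98}; see also \cite{FG}, Section 3.2).
More precisely, there is a parametrization of $A$, up to isogeny, by the Shimura curve of discriminant $pN^-$ and level $N^+$ such that for all $k'$ and $\chi$
\begin{equation}\label{eq:CD}
I_{\tilde\varphi}(s_\tau(\chi),\chi)=\log_A(y_\chi),\qquad y_\chi=[\cO_{\mathfrak c}^\times:\Z^\times]^{-1}\sum_{g\in\mathrm{Pic}(\cO_{\mathfrak c})}\chi(g)\,y^g.
\end{equation}
Here $y$ is a Heegner point for the order $\cO_{\mathfrak c}\subset k'$ whose conductor is that of $\chi$.

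The next statement is an adelic version of the derivative formulas of \cite{BD07} and \cite{BD09}.

\begin{proposition}\label{prop:derivative}
\begin{enumerate}[(a)]
\item In the definite case with $p$ inert in $k'$, we have $\theta_B(\chi)=\log_A\big((1+a_p\sigma_p)y_\chi\big)X+O(X^2)$.
\item If $p$ is inert in $F$, then $\theta_K(1)=Z_KX+O(X^2)$. If $p$ splits in $F$, then $\theta_K(1)=(1-a_p)Z_KX+O(X^2)$.
\item Suppose that $p$ splits in $F$ and $a_p=1$. Let $\psi$ be a virtual character of $K$, trivial on $\A_F^\times$, whose components are $0$ at $\p$ and $\ord,-\ord$ at the two primes above $\bar\p$. Then
\[
\theta_K(1;t\psi)\equiv\pm E^2Z_K\cdot tX\pmod{(X^2,\,t^2X)}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\lambda=\log_q\circ\No_{k_\p/\Q_p}$, and let $f$ be a continuous function with $f(tz_1,tz_2)=f(z_1,z_2)+2c\lambda(t)$.
By \eqref{eq:GS}, the function $c+Xf$ belongs to $V_\p$ modulo $X^2$.
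Since $\varphi$ kills the constants, for any vector $s^\p$ away from $\p$ and any $z\in\Delta$ we can write
\[
\Phi\big(z\otimes(c+Xf)\otimes s^\p\big)\equiv X\cdot\varphi'(z\otimes f\otimes s^\p)\pmod{X^2}.
\]
The right side depends only on $f$ modulo constants and on $s^\p$ modulo $X$.
Again by \eqref{eq:GS}, $\varphi'$ is an invariant and Hecke-equivariant extension of $\varphi$.
If there is a second prime $\bar\p$, the restriction of $\varphi'$ to the constants of $V_{\bar\p}$ extends zero, and so it vanishes.
By uniqueness, $\varphi'$ is the trace of $\tilde\varphi$.

Now $s_\p\equiv1+X\Tr_{k'_\p/\Q_p}f_\tau$ modulo $X^2$.
So the period is divisible by $X$, and its linear coefficient is obtained by replacing $\Phi$ with $\varphi'$ and $s_\p$ with $\Tr f_\tau$.
Part (a) follows from \eqref{eq:frob} and \eqref{eq:CD}.
For (b) and (c) we apply the identity in Lemma \ref{lem:improved}(a) at $\bar\p$.
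In (c) it produces the factor $1-e^{\mp t}$, and \eqref{eq:euler} produces the factor $E^2$ at $t=0$.
\end{proof}

We also record a symmetry. In the non-split cases choose $j\in B^\times$ inducing the non-trivial automorphism of $k'$ by conjugation.
At $v\nmid M$ write $j=t_vj_v$, with $t_v\in k_v'^\times$ and $j_v\in\End(k'_v)$ the conjugation. Then $\det j_v=-1$ and $j_vs_v(\chi)=s_v(\chi^{-1})$.
At $v\mid M$ write $j=t_vw_v$, with $w_v$ an Atkin--Lehner element.
The idele $t_0=(t_v)$ satisfies
\begin{equation}\label{eq:t0}
\No_{k'/k}(t_0)=-\Nrd(j)\cdot m^{-1},
\end{equation}
where $m$ is an idele that equals $1$ away from $M$ and has the same valuations as $M$.
Let $w$ be the product of the Atkin--Lehner involutions at the places dividing $M$. The invariance of $\Phi$ under $j$ gives
\begin{equation}\label{eq:symmetry}
I_\Phi(s(\chi),\chi)=\pm\chi(t_0)\,I_\Phi(w\,s(\chi^{-1}),\chi^{-1}).
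\end{equation}
The sign is $+$ in the definite case. It is $-$ in the geodesic case, because $j$ inverts $\gamma$.

\begin{lemma}\label{lem:sign}
We have $\log_A(P_K)\in F_\p$. Hence $Z_K=2\log_A(P_K)$ if $p$ splits in $F$, and $Z_K=2\log_A((1+a_p\sigma_p)P_K)$ if $p$ is inert.
\end{lemma}
\begin{proof}
Apply the argument for \eqref{eq:symmetry} to $\tilde\varphi$.
By uniqueness, the Atkin--Lehner involutions act on $\tilde\varphi$ by the local root numbers $\varepsilon_v(A/F)$.
If $p$ splits, $j_{\bar\p}$ sends $\one_{\cO_{\bar\p}}$ to $-a_p\,d(p)\one_{\cO_{\bar\p}}$ in $\mathrm{St}_{\bar\p}$, and $-a_p=\varepsilon_{\bar\p}(A/F)$.
Finally, $j$ sends $f_\tau$ to its conjugate over $F_\p$.
So the non-trivial automorphism of $K_\p/F_\p$ multiplies $\log_A(P_K)$ by
\[
-\prod_{v\mid N,\,v\neq\p}\varepsilon_v(A/F)=-a_\p\,\varepsilon(A/F).
\]
This equals $1$ by Assumption \ref{ass:sign}. The rest follows from \eqref{eq:frob}.
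\end{proof}

\subsection{Exceptional zeros}
Call $v\mid p$ \emph{exceptional} for $\chi$ if $\chi_v=\alpha_{0,v}$.
The following proposition trades two derivatives in the weight for two derivatives in a twisting direction.
Its proof refines the argument of Greenberg and Stevens \cite{GS}; compare also the use of partially improved $p$-adic $L$-functions in \cite{BDJ}.

\begin{proposition}\label{prop:exceptional}
Let $v$ be exceptional for $\chi$, and let $\Psi=\sum t_i\psi_i$ with $\psi_{i,v}=0$ for all $i$. Then
\[
\Lp_k(\chi;\Psi)=h(t_1,\dots,t_n)X^2+O(X^3)
\]
for a power series $h$. If $v'\neq v$ is also exceptional, then $h$ vanishes on the linear subspace $\{\Psi_{v'}=0\}$.
\end{proposition}
\begin{proof}
Choose virtual characters $\psi',\psi''$ with components $\log_q\circ\No$ and $\ord\circ\No$ at $v$, and with zero components at the other primes above $p$. Put
\[
f(X,b,c)=\Lp_k(\chi;b\psi'+c\psi''+\Psi)=\sum f_{ijl}\,X^ib^jc^l,\qquad f_{ijl}\in\Qpb[[t_1,\dots,t_n]].
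\]
Lemma \ref{lem:improved}(b) places the period of each level $m$ in two explicit ideals. Ideals of $R[[\Z_p^{n+2}]]$ are closed, so the limit lies in the corresponding ideals.
By \eqref{eq:GS} this means that
\[
f(X,X,\delta(X))=f(X,-X,-\delta(X))=0.
\]
Adding the two equations and comparing the coefficients of $1$, $X$ and $X^2$, we find $f_{000}=f_{100}=0$ and $f_{200}=-f_{020}$.
So the first claim holds with $h=-f_{020}$.
By Lemma \ref{lem:improved}(b) at $v'$, the series $f(0,b,0)$ vanishes where $\Psi_{v'}=0$. This gives the second claim.
\end{proof}

\section{Artin formalism}

\subsection{Factorization of complex \texorpdfstring{$L$}{L}-functions}
We have $L(A/K,s)=L(A/F,s)L(A/F,\omega,s)$. The second factor is a Rankin--Selberg $L$-function for another imaginary quadratic field.

\begin{lemma}\label{lem:D4}
The group $\Gal(\widetilde K/\Q)$ is dihedral of order $8$. Let $L$ be the fixed field of its cyclic subgroup of order $4$, and $\xi$ a faithful character of that subgroup.
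\begin{enumerate}[(a)]
\item The field $L$ is imaginary quadratic, and $\xi$ is a ring class character with $\xi^2=\omega_F\circ\No_{L/\Q}$ and $\Ind_L^\Q\xi\cong\Ind_F^\Q\omega$. Its conductor $\mathfrak c$ satisfies $|d_L|\No(\mathfrak c)^2=|d_F|\No(\dd)$.
\item The primes dividing $N^+$ split in $L$, and those dividing $N^-$ are inert. The prime $p$ is inert in exactly one of $F$ and $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The extension $K/\Q$ is not cyclic, since $F$ is imaginary.
It is not biquadratic either, since $p$ is either inert in $K$ or has prime factors of different degrees.
So the Galois group is dihedral, and $\rho=\Ind_F^\Q\omega\cong\Ind_L^\Q\xi$ is its two-dimensional irreducible representation.
The field $L$ is cut out by $\det\rho$, so $\xi$ is trivial on $\A_\Q^\times$, and $\xi^2$ cuts out $FL$.
Complex conjugation does not fix $F$, so it is a reflection and $L$ is imaginary.
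The last formula in (a) computes the conductor of $\rho$ in two ways.

By admissibility, the Frobenius element is trivial at $\ell\mid N^+$ and is a reflection at $\ell\mid N^-$.
At $p$ it has eigenvalues $\omega(\p)=-1$ and $\omega(\bar\p)=1$ if $p$ splits in $F$, and it has square $-1$ otherwise.
\end{proof}

\noindent Together with \eqref{eq:HD}, this gives
\begin{equation}\label{eq:artin}
L_K^*(x,\chi\circ\No_{K/F})=L_F^*(x,\chi)L_F^*(x,\chi\omega),\qquad L_F^*(x,\omega)=L_L^*(x,\xi),
\end{equation}
as well as the analogue of the first formula for $F/\Q$.

\begin{lemma}\label{lem:quartic}
\begin{enumerate}[(a)]
\item If $n^-$ is odd, then $\theta_B(\xi^{-1})=\pm\theta_B(\xi)$.
\item Suppose that $n^-$ is even. Let $\phi$ be a rational newform attached to $A$ on the definite quaternion algebra of discriminant $pN^-$, and let $P_\xi=\sum_t\xi(t)\phi(t)$ be its toric period over $\mathrm{Pic}(\cO_{\mathfrak c})$. Then $|P_\xi|^2$ is twice the square of a rational number.
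\end{enumerate}
\end{lemma}
\begin{proof}
In a definite algebra $-\Nrd(j)$ is a negative rational number, and $\omega_F$ is odd. So \eqref{eq:t0} gives
\[
\xi(t_0)^2=\omega_F(\No t_0)=-(-1)^{n^-}.
\]
In (a) we get $\xi(t_0)=\pm1$.
The involution $w$ acts on every $\Phi(x)$ by a sign, so \eqref{eq:symmetry} yields $\theta_B(\xi)^2=\theta_B(\xi^{-1})^2$ in the domain $\cR$.

In (b) the derivation of \eqref{eq:t0} and \eqref{eq:symmetry} applies to $\phi$ with $N$ in place of $M$.
As $p$ splits in $F$, the value of $\xi(t_0)^2$ is unchanged, and now it equals $-1$.
Thus $P_\xi\in\Q(i)$ satisfies $\overline{P_\xi}=P_{\xi^{-1}}=\pm iP_\xi$, which means that $P_\xi\in(1\pm i)\Q$.
\end{proof}

\subsection{Factorization of \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}
We use two non-vanishing theorems. Let $\ell\nmid N d_K$ be a large prime that splits in $F$, and let $\mathfrak l$ be a prime of $F$ above it.
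\begin{itemize}
\item For a weight two newform over $\Q$ of level prime to $\ell$, almost all twists by characters of $\ell$-power conductor have non-zero central value \cite{Roh}.
\item For a weight two newform over $F$ of level prime to $\ell$, almost all twists by characters of $\ell$-power order and $\mathfrak l$-power conductor have non-zero central value (\cite{KS}; see also \cite{Xu}).
\end{itemize}

\begin{proposition}\label{prop:factorization}
The classes $\Phi$ for $M_2(K)$ and $M_2(\Q)$ can be normalized so that the following hold for virtual characters $\psi$ of $F$, $\Q$ and $K$ respectively, the last one being trivial on $\A_F^\times$ and unramified above $p$:
\begin{align}
\Lp_K(1;t\,\psi\circ\No_{K/F})&=\Lp_F(1;t\psi)\cdot\Lp_F(\omega;t\psi),\label{eq:facK}\\
\Lp_F(1;t\,\psi\circ\No_{F/\Q})&=\Lp_\Q(1;t\psi)\cdot\Lp_\Q(\omega_F;t\psi),\label{eq:facF}\\
\theta_K(1;t\psi)\cdot\theta_K(1;-t\psi)&=\alpha(u)\cdot\Lp_K(1;t\psi).\label{eq:facT}
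\end{align}
Moreover $c_{F,x_0}=g(\omega_F)c^+_{\Q,x_0}c^-_{\Q,x_0}$, where the superscript indicates the parity.
\end{proposition}
\begin{proof}
Let $\chi$ be a character of large order of the $\Z_\ell$-extension of $F$ unramified outside $\mathfrak l$.
Then $L(A/F,\chi,1)L(A/F,\chi\omega,1)\neq0$.
The primes above $p$ are finitely decomposed in this extension, so $\chi$ does not take the values $\pm1$ on them.
By \eqref{eq:hecke}, both $\Lp_K(\chi\circ\No)$ and $\Lp_F(\chi)\Lp_F(\chi\omega)$ are therefore units of $\cR$.
By \eqref{eq:artin}, a constant multiple of their quotient interpolates $c_{K,x}/c_{F,x}^2$.
After rescaling the class over $K$ we have
\[
c_{K,x}=g(\omega)\,c_{F,x}^2
\]
at $x_0$ and at almost all $x$.
In the same way we rescale one of the two classes over $\Q$ to get $c_{F,x}=g(\omega_F)c^+_{\Q,x}c^-_{\Q,x}$.

It suffices to check the three identities at level $m$, after specializing to a character $\chi$ and to almost all $x$.
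Such a $\chi$ has odd order and is trivial at the places dividing $d_K$. Away from $p$ it ramifies only at primes that split completely in $\widetilde K$.
Comparing local factors, we find $g(\chi\circ\No)g(\omega)=g(\chi)g(\chi\omega)$ in the first case, the same formula with $\omega_F$ in the second, and $g(\chi)=\No_{F/\Q}(\mathfrak c)$ in the third.
The identities now follow from Proposition \ref{prop:interpolation} and \eqref{eq:artin}.
\end{proof}

\section{Algebraicity and heights of Stark--Heegner points}
The argument depends on the parity of $n^-$.

\subsection{The case of odd \texorpdfstring{$n^-$}{n-}}
Here either $p$ splits in $F$ and $a_p=-1$, or $p$ is inert.
Write $\{1,\omega\}=\{\mu_\ex,\mu_\reg\}$, with $\mu_\ex=\omega$ in the first case and $\mu_\ex=1$ in the second.
Then $\p$ is exceptional for $\mu_\ex$, and no prime is exceptional for $\mu_\reg$.
To $\mu=1$ we attach the field $F$ with its trivial character $\xi_1$, and to $\mu=\omega$ the field $L$ with $\xi_\omega=\xi$.
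By Lemma \ref{lem:D4}, both fields embed in the definite algebra $B$, and $p$ is inert in the one attached to $\mu_\ex$.

\begin{proposition}\label{prop:odd}
Put $\chi=\xi_{\mu_\ex}$. There is a rational number $r$, non-zero if and only if $L(A/F,\mu_\reg,1)\neq0$, such that
\[
Z_K^2=r^2\cdot\log_A\big((1+a_p\sigma_p)y_\chi\big)\cdot\log_A\big((1+a_p\sigma_p)y_{\chi^{-1}}\big).
\]
If $p$ splits in $F$, then $r$ does not depend on $K$.
\end{proposition}
\begin{proof}
Put $\Theta_\mu=\theta_B(\xi_\mu)\theta_B(\xi_\mu^{-1})$, and write $\doteq$ for equality up to a factor $\alpha(u)$ with $u\in\Z_p^\times$. Such a factor equals $1$ at $x_0$.
Proposition \ref{prop:interpolation}, Lemma \ref{lem:D4}(a) and \eqref{eq:artin} give
\[
\theta_K(1)^2\doteq\Lp_F(\mu_\ex)\Lp_F(\mu_\reg),\qquad \Lp_F(\mu_\ex)\Theta_{\mu_\reg}\doteq\Lp_F(\mu_\reg)\Theta_{\mu_\ex}.
\]
By Proposition \ref{prop:exceptional} we have $\Lp_F(\mu_\ex)=O(X^2)$.
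If $L(A/F,\mu_\reg,1)=0$, the first identity shows that $\theta_K(1)^2=O(X^3)$. Then $Z_K=0$ by Proposition \ref{prop:derivative}(b), and we take $r=0$.

Otherwise $\Lp_F(\mu_\reg)(x_0)$ is a non-zero rational number and $\Theta_{\mu_\reg}(x_0)\neq0$.
The numbers $\theta_B(\xi_{\mu_\reg}^{\pm1})(x_0)$ are conjugate elements of $\Q(i)$, and they agree up to sign by Lemma \ref{lem:quartic}(a).
So their product $\Theta_{\mu_\reg}(x_0)$ is a rational square.
We conclude by comparing the coefficients of $X^2$ in
\[
\theta_K(1)^2\doteq\Lp_F(\mu_\reg)^2\,\Theta_{\mu_\reg}^{-1}\,\Theta_{\mu_\ex},
\]
using Proposition \ref{prop:derivative}. If $p$ splits, then $\mu_\reg=1$ does not involve $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For inert $p$ the character $\chi$ is trivial and $y_\chi=y_F$.
Take square roots in Proposition \ref{prop:odd} and apply Lemma \ref{lem:sign}.
\end{proof}

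\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB} for $a_p=-1$]
Write $y_{\xi^{\pm1}}=y'\pm iy''$ with $y',y''\in A(\widetilde K)_\Q$.
A suitable generator $\varrho$ of $\Gal(\widetilde K/L)$ satisfies $\varrho y'=y''$ and $\varrho y''=-y'$.
By Lemma \ref{lem:quartic}(a) and Proposition \ref{prop:derivative}(a), the operator $1-\sigma_p$ kills one of $y',y''$. Call the other one $Y$.
Since $\sigma_p\varrho=\varrho^{-1}\sigma_p$, we have $\sigma_pY=-Y$.

Both $\sigma_p$ and $\varrho^2$ lie in $\Gal(\widetilde K/F)$, and $\omega$ takes the value $-1$ on both.
So $\Gal(\widetilde K/K)$ is generated by $\sigma_p\varrho^2$, which fixes $Y$. Thus $Y\in A(K)_\Q$.
Proposition \ref{prop:odd} now reads $Z_K^2=4r^2\log_A(Y)^2$, and Lemma \ref{lem:sign} gives
\[
P_K=\pm rY.
\]
This proves Theorem \ref{thmA}.

The points $y'$ and $y''$ are conjugate, so the height pairing of $y_\xi$ with $y_{\xi^{-1}}$ is a fixed multiple of $\hat h(Y)$.
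By the explicit Gross--Zagier formula (\cite{CST}, Theorem 1.5), this pairing equals $|d_L|^{1/2}\No(\mathfrak c)L'(A/L,\xi,1)$ times a non-zero constant that depends only on the parametrization.
By Lemma \ref{lem:D4}(a), $\hat h(Y)$ is therefore a fixed non-zero multiple of $\No(\dd)^{1/2}L'(A/F,\omega,1)$.
Theorem \ref{thmB} follows, because $L'(A/K,1)=L(A/F,1)L'(A/F,\omega,1)$, and $r$ is independent of $K$ and vanishes exactly when $L(A/F,1)$ does.
\end{proof}

\subsection{The case of even \texorpdfstring{$n^-$}{n-}}
Now $p$ splits in $F$, $a_p=1$ and $\varepsilon(A/F)=-1$.
Write $\{1,\omega_F\}=\{\chi_1,\chi_2\}$, where $L(A,\chi_1,s)$ has sign $-1$.
By \cite{FH} there is a quadratic Dirichlet character $\chi_3$, of conductor prime to $Nd_F$, such that
\[
\chi_3(-1)=\chi_1(-1),\quad\chi_3(\ell)=\chi_1(\ell)\ \text{ for }\ell\mid M,\quad\chi_3(p)=-1,\quad L(A,\chi_3,1)\neq0.
\]
Let $D_i$ be the conductor of $\chi_i$.
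Up to a unit of $\cR$, the function $\Lp_\Q(\chi_1)$ is the Mazur--Kitagawa $p$-adic $L$-function on the central line.
We use the following theorem of Bertolini and Darmon (\cite{BD07}, Theorem 5.4). Their hypothesis of a second multiplicative prime was removed by Mok (\cite{Mok11}, Section 6, and \cite{Mok21}).

\begin{theorem}\label{thm:BD}
There is a point $P\in A(F)_\Q$, non-zero if and only if $L'(A,\chi_1,1)\neq0$, such that
\[
\Lp_\Q(\chi_1)=\Lp_\Q(\chi_3)(x_0)\cdot\log_A(P)^2X^2+O(X^3).
\]
\end{theorem}

\noindent In the original formulation, the second derivative in the weight is $\log_A(P)^2$ times a rational number in the square class of the algebraic part of $L(A,\chi_3,1)$.
Our version follows by rescaling $P$, since the weight is $2+2X$ and $\Lp_\Q(\chi_3)(x_0)$ is twice that algebraic part.

We put $c=c_{F,x_0}|d_F|^{-1/2}$ and
\[
\Lambda_0=(D_2D_3)^{1/2}L(A,\chi_2,1)L(A,\chi_3,1),\qquad\Lambda_K=(|d_F|\No\dd)^{1/2}L(A/F,\omega,1).
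\]
Note that $c$, $\Lambda_0$ and $P$ are independent of $K$.

\begin{proposition}\label{prop:even}
We have $Z_K^2=2c^2\Lambda_0\Lambda_K\cdot\log_A(P)^2$.
\end{proposition}
\begin{proof}
Write $\bar\p\cO_K=\mathfrak P_1\mathfrak P_2$.
Choose a virtual character $\psi_1$ of $K$ with component $\ord$ at $\mathfrak P_1$ and zero components at $\p$ and $\mathfrak P_2$.
Let $\psi_2$ be its conjugate over $F$. Let $\psi$ and $\psi_0$ be its restrictions to $F$ and $\Q$, and let $\bar\psi$ be the conjugate of $\psi$.
Then $\psi\circ\No_{K/F}=\psi_1+\psi_2$ and $\psi_0\circ\No_{F/\Q}=\psi+\bar\psi$.

Every prime above $p$ is exceptional for the trivial character.
Proposition \ref{prop:exceptional} at $\p$ therefore provides constants $C_K$ and $C_F$ with
\begin{align*}
\Lp_K(1;t_1\psi_1+t_2\psi_2)&=t_1t_2\big(C_K+O(t_1,t_2)\big)X^2+O(X^3),\\
\Lp_F(1;t\psi)&=t\big(C_F+O(t)\big)X^2+O(X^3).
\end{align*}
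We evaluate these in three ways.

\emph{The anticyclotomic direction.}
Set $t_1=-t_2=t$. By \eqref{eq:facT} and Proposition \ref{prop:derivative}(c), the coefficient of $t^2X^2$ gives
\begin{equation}\label{eq:step1}
C_K=E^4Z_K^2.
\end{equation}

\emph{The direction coming from $F$.}
Set $t_1=t_2=t$. Since $\omega(\p)=-1$ and $\omega(\bar\p)=1$, formula \eqref{eq:weight2} gives $\Lp_F(\omega;t\psi)|_{X=0}=2E^2c\Lambda_Kt+O(t^2)$. So \eqref{eq:facK} yields
\begin{equation}\label{eq:step2}
C_K=2E^2c\Lambda_K\cdot C_F.
\end{equation}

\emph{The direction coming from $\Q$.}
By \eqref{eq:hecke} we have $\Lp_F(1;t\bar\psi)=\Lp_F(1;t\psi)$.
Hence the coefficient of $tX^2$ in $\Lp_F(1;t\psi+t\bar\psi)$ is $2C_F$. We compute it with \eqref{eq:facF}.
By Proposition \ref{prop:exceptional}, both factors $\Lp_\Q(\chi_i;t\psi_0)$ lie in the ideal $(X^2,t)$.
Put $c_i=c^\pm_{\Q,x_0}g(\chi_i)$, with the sign given by the parity of $\chi_i$.
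By \eqref{eq:weight2}, the coefficient of $t$ in the $i$-th factor is $Ec_iL(A,\chi_i,1)$, which is zero for $i=1$.
Theorem \ref{thm:BD} now gives
\[
2C_F=E\cdot2c_3L(A,\chi_3,1)\log_A(P)^2\cdot Ec_2L(A,\chi_2,1).
\]
The characters $\chi_1$ and $\chi_3$ are quadratic of the same parity, so $c_3=c_1(D_3/D_1)^{1/2}$.
Moreover $c_1c_2=c_{F,x_0}$ and $D_1D_2=|d_F|$. Therefore
\begin{equation}\label{eq:step3}
C_F=E^2c\Lambda_0\log_A(P)^2.
\end{equation}
As $E\neq0$, the claim follows from \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB} for $a_p=+1$]
The character $\chi_2\chi_3$ cuts out an imaginary quadratic field $L_0$ of discriminant $-D_2D_3$.
The primes dividing $N^+$ split in $L_0$, and those dividing $pN^-$ are inert. By Lemma \ref{lem:D4}, the same is true of $L$.
The product $L(A,\chi_2,s)L(A,\chi_3,s)$ is the $L$-function of $A_{/L_0}$ twisted by a genus character.

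We apply the explicit Waldspurger formula (\cite{CST}, Theorem 1.2) to both fields, with the rational form $\phi$ of Lemma \ref{lem:quartic}(b).
It provides one constant $\Omega>0$ such that $\Lambda_0/\Omega$ and $\Lambda_K/\Omega$ are the squared absolute values of the two toric periods, each divided by an integer unit index.
The first period is rational. By Lemma \ref{lem:quartic}(b) we get
\[
\Lambda_0=\Omega\,m_0^2,\qquad\Lambda_K=2\Omega\,m_K^2,\qquad\text{with }m_0,m_K\in\Q.
\]
Proposition \ref{prop:even} and Lemma \ref{lem:sign} give
\[
\log_A(P_K)=\pm\,c\Omega\,m_0m_K\cdot\log_A(P).
\]
If $m_K=0$, then $P_K=0$.
Otherwise, observe that $c\Lambda_K=c_{F,x_0}g(\omega)L(A/F,\omega,1)$ is the period of the rational class $\varphi$ at a rational test vector, namely the one with components $\one_{\cO_v}$ at $v\mid p$.
Hence $c\Omega\in\Q$, and $P_K$ is a rational multiple of $P\in A(F)_\Q$. This proves Theorem \ref{thmA}.

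In both cases $\hat h(P_K)=\tfrac12c^2\Lambda_0\hat h(P)\cdot\Lambda_K$.
The constant $c^2\Lambda_0\hat h(P)$ is independent of $K$, and it vanishes exactly when $L'(A/F,1)=L'(A,\chi_1,1)L(A,\chi_2,1)$ does.
Since $L'(A/K,1)=L'(A/F,1)L(A/F,\omega,1)$, Theorem \ref{thmB} follows.
\end{proof}

\begin{thebibliography}{GMM20}

\bibitem[BDJ22]{BDJ} D.~Barrera Salazar, M.~Dimitrov and A.~Jorza, \emph{$p$-adic $L$-functions of Hilbert cusp forms and the trivial zero conjecture}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[BW19]{BW} D.~Barrera Salazar and C.~Williams, \emph{Exceptional zeros and $\mathcal L$-invariants of Bianchi modular forms}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[BG18]{BG} F.~Bergunde and L.~Gehrmann, \emph{Leading terms of anticyclotomic Stickelberger elements and $p$-adic periods}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[BD98]{BD98} M.~Bertolini and H.~Darmon, \emph{Heegner points, $p$-adic $L$-functions, and the Cerednik--Drinfeld uniformization}, Invent. Math. \textbf{131} (1998).

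\bibitem[BD07]{BD07} M.~Bertolini and H.~Darmon, \emph{Hida families and rational points on elliptic curves}, Invent. Math. \textbf{168} (2007), 371--431.

\bibitem[BD09]{BD09} M.~Bertolini and H.~Darmon, \emph{The rationality of Stark--Heegner points over genus fields of real quadratic fields}, Ann. of Math. \textbf{170} (2009), 343--369.

\bibitem[CST14]{CST} L.~Cai, J.~Shu and Y.~Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014).

\bibitem[Dar01]{Dar} H.~Darmon, \emph{Integration on $\mathcal H_p\times\mathcal H$ and arithmetic applications}, Ann. of Math. \textbf{154} (2001).

\bibitem[FG22]{FG} M.~Fornea and L.~Gehrmann, \emph{On the algebraicity of polyquadratic plectic points}, arXiv preprint (2022).

\bibitem[FH95]{FH} S.~Friedberg and J.~Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. \textbf{142} (1995).

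\bibitem[GR22]{GR} L.~Gehrmann and G.~Rosso, \emph{Big principal series, $p$-adic families and $\mathcal L$-invariants}, Compos. Math. \textbf{158} (2022).

\bibitem[GS93]{GS} R.~Greenberg and G.~Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. \textbf{111} (1993).

\bibitem[GMM20]{GMM} X.~Guitart, M.~Masdeu and S.~Molina, \emph{An automorphic approach to Darmon points}, Indiana Univ. Math. J. \textbf{69} (2020).

\bibitem[Hid86]{Hid86} H.~Hida, \emph{Galois representations into $\mathrm{GL}_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. \textbf{85} (1986).

\bibitem[Hid94]{Hid94} H.~Hida, \emph{On the critical values of $L$-functions of $\mathrm{GL}(2)$ and $\mathrm{GL}(2)\times\mathrm{GL}(2)$}, Duke Math. J. \textbf{74} (1994).

\bibitem[KN24]{KN} D.~Kriz and A.~C.~Nordentoft, \emph{Horizontal $p$-adic $L$-functions}, arXiv preprint.

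\bibitem[KS20]{KS} J.~Kwon and H.-S.~Sun, \emph{Non-vanishing of special $L$-values of cusp forms on $\mathrm{GL}(2)$ with totally split prime power twists}, J. Number Theory (2020); arXiv:1811.10976.

\bibitem[MT87]{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987).

\bibitem[Mok11]{Mok11} C.~P.~Mok, \emph{Heegner points and $p$-adic $L$-functions for elliptic curves over certain totally real fields}, Comment. Math. Helv. \textbf{86} (2011), 867--945.

\bibitem[Mok21]{Mok21} C.~P.~Mok, \emph{On a theorem of Bertolini--Darmon on the rationality of Stark--Heegner points over genus fields of real quadratic fields}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1801.09285.

\bibitem[Roh84]{Roh} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984).

\bibitem[Spi14]{Spi} M.~Spie\ss, \emph{On special zeros of $p$-adic $L$-functions of Hilbert modular forms}, Invent. Math. \textbf{196} (2014).

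\bibitem[TW95]{TW} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995).

\bibitem[Tri06]{Tri} M.~Trifkovi\'c, \emph{Stark--Heegner points on elliptic curves defined over imaginary quadratic fields}, Duke Math. J. \textbf{135} (2006), 415--453.

\bibitem[Ven21]{Ven} G.~Venkat, \emph{The rationality of Stark--Heegner cycles attached to Bianchi modular forms -- the base-change scenario}, arXiv:2112.07402.

\bibitem[VW21]{VW} G.~Venkat and C.~Williams, \emph{Stark--Heegner cycles attached to Bianchi modular forms}, J. London Math. Soc. \textbf{104} (2021).

\bibitem[Wal85]{Wal} J.-L.~Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985).

\bibitem[Xu26]{Xu} R.~Xu, \emph{Nonvanishing of special $L$-values of cusp forms on $\mathrm{GL}(2)$ with totally split prime power twists: without the class number hypothesis}, arXiv:2610.03976.

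\end{thebibliography}

\end{document}
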